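\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\siirv}{\mathcal{SIIRV}_{n,k}}
\newcommand{\wh}{\widehat}

\title{Testing Sums of Independent Integer Random Variables\\ with One Chi-Squared Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne, Diakonikolas, and Stewart showed how to test whether an unknown distribution is a sum of $n$ independent random variables with values in $\{0,\dots,k-1\}$. The centerpiece of their proof is a test for sparsity of the Fourier transform. We give a short proof of their theorem that needs no such test, no bound on the $L_2$ norm, and no separate treatment of small variance. The algorithm estimates a few Fourier coefficients, finds a member of the class that fits them, and checks the estimate with one chi-squared statistic. The running time is unchanged. The leading term of the sample complexity improves from $kn^{1/4}\eps^{-2}\log^{1/4}(1/\eps)$ to $\sqrt{k}\,n^{1/4}\eps^{-2}$.
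\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A basic question about a statistical model is whether the observed data could have come from it. For a family $\mathcal P$ of distributions, property testing makes the question precise as follows.
\begin{framed}
\noindent $\mathfrak T(\mathcal P,\eps)$: draw independent samples from an unknown distribution $P$. With probability at least $3/5$, accept if $P\in\mathcal P$, and reject if $P$ is at total variation distance more than $\eps$ from $\mathcal P$.
\end{framed}
We consider the family $\siirv$ of \emph{sums of independent integer random variables} (SIIRVs). Its members are the laws of $X_1+\dots+X_n$, where the $X_i$ are independent and take values in $\{0,\dots,k-1\}$. For $k=2$ these are the Poisson binomial distributions, which Acharya and Daskalakis~\cite{AD15} tested with $O_\eps(n^{1/4})$ samples. For general $k$, the main theorem of Canonne, Diakonikolas, and Stewart~\cite[Theorem~1.1]{CDS} solves $\mathfrak T(\siirv,\eps)$ with
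\[
O\Big(\frac{k\,n^{1/4}}{\eps^2}\log^{1/4}\frac1\eps+\frac{k^2}{\eps^2}\log^2\frac k\eps\Big)
\]
samples in time $n(k/\eps)^{O(k\log(k/\eps))}$. We know of no other proof of that theorem.

\subsection{Our Results}

We give a simpler proof, and it yields a smaller bound on both terms. Throughout, $n\ge1$, $k\ge2$ and $\eps\in(0,1]$, and logarithms inside $O(\cdot)$ are taken to be at least $1$.

\begin{theorem}[Testing SIIRVs]\label{thm:main}
Algorithm~\ref{alg} solves $\mathfrak T(\siirv,\eps)$ with
\[
O\Big(\frac{\sqrt k\,n^{1/4}}{\eps^2}\log^{1/4}\frac1\eps+\frac{k^2}{\eps^2}\log\frac k\eps\Big)
\]
samples in time $n(k/\eps)^{O(k\log(k/\eps))}$. When it accepts, it also outputs some $Q\in\siirv$. For every $P$, the probability that it outputs a $Q$ with $\dtv(P,Q)>\eps$ is at most $1/20$.
\end{theorem}

The only nonelementary result we cite is the cover construction of Diakonikolas, Kane, and Stewart (Theorem~\ref{thm:cover}). It serves only to speed up a search over the class, which is also its role in~\cite{CDS}. The sample bound is proved from scratch. Changing one line of the algorithm gives a little more.

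\begin{theorem}[Removing the Logarithm]\label{thm:nolog}
Theorem~\ref{thm:main} holds without the factor $\log^{1/4}(1/\eps)$.
\end{theorem}

The leading term then matches the known lower bounds. These are $\Omega(n^{1/4}/\eps^2)$ for $k=2$~\cite{AD15}, and $\Omega(\sqrt k\,n^{1/4})$ for small constant $\eps$ and $k$ at most a small power of $n$~\cite{CDGR16}.

The same argument also proves the general testing statement of~\cite{CDS} (Section~\ref{sec:general}). We do not revisit that paper's results on Poisson multinomial and log-concave distributions, or its faster algorithm for $k=2$.

\subsection{Our Techniques and Comparison to Previous Work}

The algorithm first estimates $O(k^2\log(k/\eps))$ Fourier coefficients of $P$. These define a function $H$ on an interval of $M$ integers. It then searches for a SIIRV $Q$ that \emph{fits} the estimates. Finally it uses fresh samples to test whether
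\[
D(P)=\sum_x\frac{(P(x)-H(x))^2}{|H(x)|+1/M}
\]
is small. The analysis rests on two claims: a SIIRV is likely to fit the estimates computed from its own samples, and every SIIRV that fits has small $D$. The second claim gives completeness when applied to $P$, and soundness when applied to $Q$.

The following parts of the proof in~\cite{CDS} disappear.
\begin{itemize}
\item \emph{The Fourier sparsity test} \cite[Theorem~3.1]{CDS}. Since $H$ is fixed before it is tested, we never examine the spectrum of a distribution outside the class.
\item \emph{The $L_2$-norm bound and the count of large Fourier coefficients} \cite[Lemmas~2.7(ii) and~2.8]{CDS}. The denominator in $D$ controls the variance of the test for every $H$. This is also where a factor $\sqrt k$ is saved.
\item \emph{The small-variance branch.} We add $k^2\log(1/\eps)$ to every variance, up to a constant factor, and one argument then covers all cases.
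\item \emph{The effective-support test.} Only $Q$ has to be concentrated on the interval, and this follows from its mean and variance.
\item \emph{The comparison of moments between $P$ and its neighbor in the cover.} The first step takes too few samples to tell the two apart, so its estimates are valid for both.
\end{itemize}

The tools themselves are not new. The scheme of learning, projecting and then running a chi-squared test is due to Acharya, Daskalakis, and Kamath~\cite{ADK15}. Learning followed by an $L_2$ test is used in~\cite{AD15} and is discussed in the introduction of~\cite{CDS}. Our test statistic is that of~\cite{CDVV14,ADK15}. Making it tolerant in $L_2$ by adding uniform mass follows Daskalakis, Kamath, and Wright~\cite{DKW18}; see also~\cite{DK16}. The choice of frequencies, the estimator $H$ and Lemma~\ref{lem:structure}(a) come from~\cite{DKS16}, and the variance estimate is in the style of~\cite{DDS15}. Our contribution is the short argument showing that these tools suffice, together with the improved bounds.

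\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves three elementary facts about SIIRVs. Section~\ref{sec:chi} analyzes the chi-squared test, and Section~\ref{sec:siirv} proves Theorems~\ref{thm:main} and~\ref{thm:nolog}. Section~\ref{sec:general} treats general families and is not needed for those theorems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Distributions and Metrics.}
We view all distributions as functions on $\Z$, and write $\dtv(P,Q)=\frac12\|P-Q\|_1$. For distributions this equals $\sum_x\max(Q(x)-P(x),0)$. The mean and variance of $R$ are $\mu_R$ and $\sigma_R^2$, and $\bar I=\Z\setminus I$. Drawing a sample, an arithmetic operation, and evaluating an elementary function each count as one step.

\paragraph{Discrete Fourier Transform.}
Let $e(t)=\exp(-2\pi it)$, $\wh f(\theta)=\sum_xf(x)e(\theta x)$ and $G_M=\{0,\frac1M,\dots,\frac{M-1}M\}$. Fix an interval $I$ of $M$ integers. For a distribution $R$, let $R'$ be its reduction modulo $M$ onto $I$, that is, $R'(x)=\sum_{j\in\Z}R(x+jM)$ for $x\in I$. Then $\wh{R'}=\wh R$ on $G_M$.

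Let $S\subseteq G_M$ be closed under negation modulo $1$. Given samples $z_1,\dots,z_m$, define
\begin{equation}\label{eq:H}
h(\theta)=\frac1m\sum_{j=1}^me(\theta z_j)\quad(\theta\in S),\qquad
H(x)=\frac1M\sum_{\theta\in S}h(\theta)e(-\theta x)\quad(x\in I).
\end{equation}
The function $H$ is real, though it may take negative values. By Plancherel's identity, every distribution $R$ satisfies
\begin{equation}\label{eq:plancherel}
M\|R'-H\|_2^2=\sum_{\theta\in S}|\wh R(\theta)-h(\theta)|^2+\sum_{\theta\in G_M\setminus S}|\wh R(\theta)|^2 .
\end{equation}
If the $z_j$ are drawn from $R$, each $h(\theta)$ is an average of $m$ independent variables of modulus $1$ and mean $\wh R(\theta)$. Hence
\begin{equation}\label{eq:learn}
\E\sum_{\theta\in S}|\wh R(\theta)-h(\theta)|^2\le\frac{|S|}m .
\end{equation}

\paragraph{Structural Results on SIIRVs.}
Let $\mathcal F=\{a/b:a,b\in\Z,\ 1\le b<k\}$, and let $\rho(\theta)$ be the distance from $\theta$ to $\mathcal F$. Modulo $1$, the set $\mathcal F$ has at most $k^2/2$ points. It contains the multiples of $\frac1{k-1}$, so $\rho(\theta)\le1/k$ for all $\theta$.

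\begin{lemma}\label{lem:structure}
Let $R\in\siirv$ have mean $\mu$ and variance $\sigma^2$, and let $X,X'\sim R$ be independent.
\begin{enumerate}
\item[(a)] $|\wh R(\theta)|\le\exp(-8\sigma^2\rho(\theta)^2)$ for all $\theta\in\R$.
\item[(b)] $\Pr[|X-\mu|\ge t]\le2\exp(\lambda^2\sigma^2-\lambda t)$ for $0\le\lambda\le1/k$ and $t\ge0$.
\item[(c)] The variable $(X-X')^2/2$ has mean $\sigma^2$ and variance at most $2\sigma^4+k^2\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\sum_iX_i$ and $X'=\sum_iX_i'$. The variables $Y_i=X_i-X_i'$ are independent symmetric integers with $|Y_i|<k$ and $\sum_i\E Y_i^2=2\sigma^2$.

(a) For an integer $y$ with $|y|<k$, the distance from $y\theta$ to $\Z$ is at least $|y|\rho(\theta)$. So $\cos(2\pi y\theta)=1-2\sin^2(\pi y\theta)\le1-8y^2\rho(\theta)^2$, and
\[
|\wh R(\theta)|^2=\prod_i\E\cos(2\pi\theta Y_i)\le\prod_i\exp\big(-8\rho(\theta)^2\,\E Y_i^2\big)=\exp(-16\sigma^2\rho(\theta)^2).
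\]
Here each factor $\E\cos(2\pi\theta Y_i)=|\E\,e(\theta X_i)|^2$ is nonnegative.

(b) Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\E e^{\pm\lambda(X_i-\E X_i)}\le e^{\lambda^2\Var X_i}$. Multiply over $i$ and apply Markov's inequality.

(c) We have $\E(\sum_iY_i)^4\le3(\sum_i\E Y_i^2)^2+\sum_i\E Y_i^4\le12\sigma^4+2k^2\sigma^2$. Divide by $4$ and subtract $\sigma^4$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.7]{DKS16}}]\label{thm:cover}
Given $n$, $k$ and $\delta\in(0,1/2)$, one can list in time $n(k/\delta)^{O(k\log(1/\delta))}$ a set $\mathcal C\subseteq\siirv$ such that every member of $\siirv$ is within total variation distance $\delta$ of a member of $\mathcal C$. Each member of $\mathcal C$ is given as an explicit sum of independent variables on $\{0,\dots,k-1\}$.
\end{theorem}

\section{A Tolerant Chi-Squared Test}\label{sec:chi}

Fix an interval $I$ of $M$ integers, a function $H\colon I\to\R$, and weights $w\colon I\to[1/M,\infty)$. For a distribution $P$ on $\Z$, let
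\[
D(P)=\sum_{x\in I}\frac{(P(x)-H(x))^2}{w(x)} .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_{x\in I}|P(x)-H(x)|\le\sqrt{\|w\|_1\,D(P)} .
\end{equation}

\begin{lemma}\label{lem:test}
Let $\alpha\in(0,1]$ and $K=\|H/w\|_2/\alpha^2+\sqrt M/\alpha$. There is a test that takes $O(K)$ samples from $P$ and, with probability at least $19/20$, accepts if $D(P)\le\alpha^2$ and rejects if $D(P)\ge3\alpha^2$.
\end{lemma}

\begin{proof}
Let $r=\lceil1000K\rceil$ and draw $\Poi(r)$ samples. If this number exceeds $2r$, reject without sampling; this has probability at most $1/r\le1/1000$. Let $N_x$ be the number of samples equal to $x$. Accept if and only if
\[
Z=\sum_{x\in I}\frac{(N_x-rH(x))^2-N_x}{r^2\,w(x)}\le2\alpha^2 .
\]

Ignoring the cutoff, the $N_x\sim\Poi(rP(x))$ are independent. For $N\sim\Poi(\lambda)$ and any real $a$, the variable $(N-a)^2-N$ has mean $(\lambda-a)^2$ and variance $4\lambda(\lambda-a)^2+2\lambda^2$. Write $D=D(P)$ and $B=\|P/w\|_2$, with the norm taken over $I$. Then $\E Z=D$. Since $P/w\le B$ pointwise,
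\[
\Var Z=\sum_{x\in I}\Big(\frac{4P(x)(P(x)-H(x))^2}{r\,w(x)^2}+\frac{2P(x)^2}{r^2w(x)^2}\Big)\le\frac{4BD}r+\frac{2B^2}{r^2}.
\]
Let $t=\max(D,\alpha^2)$. The triangle inequality and $w\ge1/M$ give $B\le\|H/w\|_2+\sqrt{MD}\le Kt$, so $\Var Z\le t^2/200$. In either case of the lemma, a wrong answer requires $|Z-D|\ge t/3$. By Chebyshev's inequality this has probability at most $9/200$.
\end{proof}

\section{The SIIRV Tester}\label{sec:siirv}

We make no attempt to optimize constants. Set
\[
\gamma=\frac\eps{20},\qquad\ell=\ln\frac2{\gamma^2},\qquad L=10^4\ell+\ln k,\qquad m=\Big\lceil\frac{200k^2L}{\gamma^2}\Big\rceil,\qquad\delta=\frac1{100(m+1601)} .
\]
The \emph{width} of $R\in\siirv$ is $\nu_R=\sqrt{\sigma_R^2+k^2\ell}$. Step~1 of Algorithm~\ref{alg} produces a center $x_0$, a scale $s$, a set of frequencies $S$ and coefficients $h$. We say that $R$ \emph{fits} if
\begin{equation}\label{eq:fit}
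\frac s2\le\nu_R\le2s,\qquad|\mu_R-x_0|\le20s,\qquad\sum_{\theta\in S}|\wh R(\theta)-h(\theta)|^2\le\gamma^2 .
\end{equation}

\begin{algorithm}[ht]
\caption{Tester for $\siirv$}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Learn.} Draw a sample $x_0$ and $800$ pairs of samples $(y_j,y_j')$. Set
\[
s=\Big(k^2\ell+\frac1{800}\sum_{j=1}^{800}\frac{(y_j-y_j')^2}2\Big)^{1/2},\qquad I=\{x\in\Z:|x-x_0|\le24s\sqrt\ell\},
\]
$M=|I|$, and $S=\{\theta\in G_M:\rho(\theta)<L/M\}$. Draw $m$ more samples and compute $h$ as in~\eqref{eq:H}.
\State \textbf{Project.} Search the $\delta$-cover $\mathcal C$ of Theorem~\ref{thm:cover} for a member $Q$ that fits. If there is none, reject.
\State \textbf{Test.} Compute $H$ as in~\eqref{eq:H}. Run the test of Lemma~\ref{lem:test} on fresh samples, with $w=|H|+1/M$ and $\alpha=2\gamma$. If it accepts, accept and output $Q$. Otherwise reject.
\end{algorithmic}
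\end{algorithm}

The set $S$ is closed under negation modulo $1$. Each point of $\mathcal F$ modulo $1$ contributes at most $2L+1$ frequencies to it, so $|S|\le2k^2L$.

\subsection{Analyzing the Subroutines}

\begin{claim}[A SIIRV fits its own samples]\label{claim:fits}
If the samples of Step~1 are drawn from $R\in\siirv$, then $R$ fits with probability at least $0.97$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:structure}(c), $s^2$ has mean $\nu_R^2$ and variance at most $2\nu_R^4/800$. By Chebyshev's inequality, each of the bounds $|s^2-\nu_R^2|\le\nu_R^2/2$ and $|x_0-\mu_R|\le10\nu_R$ fails with probability at most $0.01$. Together they imply the first two conditions in~\eqref{eq:fit}. For any fixed $x_0$ and $s$ we have $|S|/m\le\gamma^2/100$. So by~\eqref{eq:learn} and Markov's inequality, the third condition fails with probability at most $0.01$.
\end{proof}

\begin{claim}[A SIIRV that fits is close to $H$]\label{claim:close}
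Suppose that $R\in\siirv$ fits, and let $w\ge|H|+1/M$. Then
\[
R(\bar I)\le\gamma^2,\qquad\|H\|_1\le2,\qquad D(R)\le4\gamma^2 .
\]
\end{claim}

\begin{proof}
Write $\nu=\nu_R$. Every $x\notin I$ satisfies $|x-\mu_R|\ge4s\sqrt\ell\ge2\nu\sqrt\ell$. Lemma~\ref{lem:structure}(b), with $\lambda=\sqrt\ell/\nu\le1/k$, gives $R(\bar I)\le2e^{\ell-2\ell}=\gamma^2$.

Next we bound the Fourier coefficients outside $S$. We have $M\le50s\sqrt\ell\le100\nu\sqrt\ell$. Take $\theta\in G_M\setminus S$ and put $d=M\rho(\theta)$, so that $d\ge L\ge10^4\ell$. By Lemma~\ref{lem:structure}(a) and $k\rho(\theta)\le1$,
\[
|\wh R(\theta)|\le\exp\big(8\ell-8\nu^2\rho(\theta)^2\big)\le\exp\Big(8\ell-\frac{8d^2}{10^4\ell}\Big)\le e^{-d}.
\]
Group these $\theta$ by their nearest point of $\mathcal F$ modulo $1$ and by the side of it on which they lie. There are at most $k^2$ groups, and within a group the values of $d$ differ by nonzero integers. Hence
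\[
\sum_{\theta\in G_M\setminus S}|\wh R(\theta)|^2\le k^2\sum_{j\ge0}e^{-2(L+j)}\le2k^2e^{-2L}\le\gamma^2 .
\]
Now~\eqref{eq:plancherel} and~\eqref{eq:fit} give $M\|R'-H\|_2^2\le2\gamma^2$. In particular $\|H\|_1\le1+\sqrt2\gamma\le2$.

It remains to pass from $R'$ to $R$. On $I$ we have $0\le R\le R'$, and therefore
\[
(R-H)^2-(R'-H)^2=(R'-R)(2H-R-R')\le2(R'-R)\,w .
\]
Dividing by $w$ and summing over $I$ gives $D(R)\le M\|R'-H\|_2^2+2R(\bar I)\le4\gamma^2$.
\end{proof}

\subsection{Putting It Together}

Theorem~\ref{thm:main} follows from the next three lemmas.

\begin{lemma}[Completeness]\label{lem:complete}
If $P\in\siirv$, the algorithm accepts with probability at least $0.88$.
\end{lemma}

\begin{proof}
Fix $P^*\in\mathcal C$ with $\dtv(P,P^*)\le\delta$. Step~1 takes $m+1601$ samples. Drawing them from $P$ instead of $P^*$ changes the probability of any event by at most $(m+1601)\delta=0.01$. So by Claim~\ref{claim:fits}, with probability at least $0.93$ both $P$ and $P^*$ fit. Since $P^*$ fits, Step~2 does not reject. Since $P$ fits, $D(P)\le\alpha^2$ by Claim~\ref{claim:close}, and Step~3 accepts with probability at least $0.95$.
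\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
For every $P$, the algorithm outputs a $Q$ with $\dtv(P,Q)>\eps$ with probability at most $1/20$. In particular, if $\dtv(P,\siirv)>\eps$, it rejects with probability at least $19/20$.
\end{lemma}

\begin{proof}
Fix any outcome of Steps~1 and~2 in which some $Q$ is found. Claim~\ref{claim:close} gives $Q(\bar I)\le\gamma^2$, $D(Q)\le4\gamma^2$ and $\|w\|_1\le3$; we use only $\|w\|_1\le9$. If $D(P)<12\gamma^2$, then by~\eqref{eq:cs},
\[
\dtv(P,Q)\le Q(\bar I)+\sum_{x\in I}|Q(x)-H(x)|+\sum_{x\in I}|H(x)-P(x)|\le\gamma^2+6\gamma+3\sqrt{12}\,\gamma<\eps .
\]
So $\dtv(P,Q)>\eps$ forces $D(P)\ge12\gamma^2=3\alpha^2$, and then Step~3 rejects with probability at least $19/20$.
\end{proof}

\begin{lemma}[Sample and time complexity]\label{lem:cost}
For every $P$, the algorithm meets the sample and time bounds of Theorem~\ref{thm:main}.
\end{lemma}

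\begin{proof}
Step~1 takes $O(k^2\log(k/\eps)/\eps^2)$ samples. Step~3 runs only if some $Q$ fits. In that case $s\le2\nu_Q\le2k\sqrt{n+\ell}$, so $M=O(k\sqrt{(n+\ell)\ell})$. Since $|H/w|\le1$, the number of samples in Step~3 is
\[
O\Big(\frac{\sqrt M}{\eps^2}\Big)=O\Big(\frac{\sqrt k\,n^{1/4}\ell^{1/4}+\sqrt{k\ell}}{\eps^2}\Big).
\]

Step~1 takes time $\poly(k/\eps)$, because $S$ can be listed directly from $\mathcal F$. Step~3 takes time $O(M|S|+\sqrt M/\eps^2)\le\sqrt n\,\poly(k/\eps)$. As $1/\delta=\poly(k/\eps)$, the cover in Step~2 is built in time $n(k/\eps)^{O(k\log(k/\eps))}$. This also bounds the total length of the descriptions of its members. Means and variances add over independent summands, and Fourier coefficients multiply. Checking~\eqref{eq:fit} therefore costs $O(k|S|)$ steps per listed summand, whether repeated summands are written out or given with a multiplicity.
\end{proof}

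The proofs of Lemmas~\ref{lem:complete} and~\ref{lem:sound} work for any finite $\delta$-cover contained in the class, such as the one obtained by rounding all probabilities to a fine grid. Theorem~\ref{thm:cover} thus affects only the running time.

\subsection{Removing the Logarithm}

The remaining logarithm is saved by giving more weight to the center of $I$. Weights adapted to the hypothesis are familiar from instance-optimal testing~\cite{VV14}; ours come from the classical proof of Carlson's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
In Step~3, use $w=|H|+1/M+u$, where $u(x)=s/(s^2+(x-x_0)^2)$. Since $\sum_xu(x)\le1/s+\pi\le4$, we have $\|w\|_1\le7$, so Lemmas~\ref{lem:complete} and~\ref{lem:sound} still hold. Let $Q$ be the distribution found in Step~2. Note that $M\le50s\sqrt\ell\le50s/\gamma$. By~\eqref{eq:fit}, \eqref{eq:cs} and Claim~\ref{claim:close},
\[
\|H/w\|_2^2\le\sum_{x\in I}\frac{|H(x)|}{w(x)}\le\sum_{x\in I}\frac{Q(x)}{u(x)}+M\sum_{x\in I}|Q(x)-H(x)|\le s+\frac{\sigma_Q^2+(\mu_Q-x_0)^2}s+6\gamma M=O(s).
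\]
Step~3 now takes $O(\sqrt s/\eps^2)=O(\sqrt k\,(n+\ell)^{1/4}/\eps^2)$ samples.
\end{proof}

\section{The General Tester}\label{sec:general}

Equations~\eqref{eq:plancherel} and~\eqref{eq:learn} and Lemma~\ref{lem:test} do not involve SIIRVs, so they apply to any family with a sparse spectrum. Part~(a) below is~\cite[Theorem~5.1]{CDS}. We state two of its hypotheses in the form in which that paper's proof uses them: $b$ bounds the norm after reduction modulo $M$, and the projection procedure receives a real-valued function. Part~(b) has a smaller sample complexity.

\begin{theorem}[General Families]\label{thm:general}
Let $\mathcal P$ be a family of distributions on $\Z$, let $M\ge1$, and let $\emptyset\ne S\subseteq G_M$. Assume the following.
\begin{enumerate}
\item[(i)] Every $R\in\mathcal P$ satisfies $\sum_{\theta\in G_M\setminus S}|\wh R(\theta)|^2\le\eps^2/100$.
\item[(ii)] From $q$ samples of any $R\in\mathcal P$, a procedure finds, with probability at least $19/20$, an interval $I$ with $|I|\le M$ and $R(\bar I)\le\eps/5$.
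\item[(iii)] Given a function $H$ of the form~\eqref{eq:H} through its coefficients, a procedure accepts if $\dtv(H,\mathcal P)\le2\eps/5$ and rejects if $\dtv(H,\mathcal P)>\eps/2$.
\end{enumerate}
Let $T$ bound the time of both procedures. Let $b$ bound $\|R'\|_2^2$ over $R\in\mathcal P$; by (i), one may always take $b=(|S|+1)/M$. Then $\mathfrak T(\mathcal P,\eps)$ can be solved
\begin{enumerate}
\item[(a)] with $N=O((\sqrt b\,M+|S|)/\eps^2+q)$ samples in time $O(N|S|+T)$, or
\item[(b)] with $N=O((\sqrt M+|S|)/\eps^2+q)$ samples in time $O((N+M)|S|+T)$.
\end{enumerate}
The tester also computes a function $H$, and the probability that it accepts while $\dtv(P,H)>\eps/2$ is at most $1/10$.
\end{theorem}

\begin{proof}
Close $S$ under negation, which at most doubles its size, and let $\alpha=\eps/\sqrt{50}$. The tester runs as follows.
\begin{enumerate}
\item Find $I$ by (ii). Reject if $|I|>M$, and otherwise extend $I$ to exactly $M$ integers.
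\item Use $O(1/\eps^2)$ samples to estimate $P(\bar I)$ within $\eps/40$ with probability $19/20$. Reject if the estimate exceeds $9\eps/40$.
\item Form $H$ from $\lceil2000|S|/\eps^2\rceil$ samples. For (a), set $w=1/M$ and reject if $\|H\|_2>2\sqrt b$. For (b), set $w=|H|+1/M$ and reject if $\|H\|_1>2$.
\item Run the test of Lemma~\ref{lem:test} on $P'$, by reducing fresh samples modulo $M$. If it rejects, reject. Otherwise return the answer of (iii).
\end{enumerate}
Since $b\ge1/M$, the sample bounds follow from Lemma~\ref{lem:test}. In (a), the statistic $Z$ needs only the values of $H$ at the samples and the number $M\|H\|_2^2=\sum_{\theta\in S}|h(\theta)|^2$. In (b), we tabulate $H$ in time $O(M|S|)$. This gives the time bounds.

Suppose $P\in\mathcal P$. By (i), \eqref{eq:plancherel}, \eqref{eq:learn} and Markov's inequality, $M\|P'-H\|_2^2\le\alpha^2$ with probability at least $19/20$. Then both norm checks pass and $D(P')\le\alpha^2$. If (ii) succeeded, we also have $\dtv(P,H)\le\eps/5+\alpha/2<2\eps/5$. By a union bound over the four steps, the tester accepts with probability at least $4/5$.

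Now let $P$ be arbitrary. Except with probability $1/10$, the procedure (iii) is called only if $P(\bar I)\le\eps/4$ and $D(P')<3\alpha^2$. As $\|w\|_1\le3$, inequality~\eqref{eq:cs} then gives $\dtv(P,H)\le\eps/4+3\alpha/2<\eps/2$. If $\dtv(P,\mathcal P)>\eps$, it follows that $\dtv(H,\mathcal P)>\eps/2$, and (iii) rejects.
\end{proof}

\end{document}
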